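\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Symp}{\mathit{Symp}}
\renewcommand{\div}{\mathrm{div}}

\title[Generators of the symplectic Cremona group]{A short proof of Blanc's theorem on symplectic birational transformations of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Blanc proved that the birational transformations of the plane preserving $\frac{dx\wedge dy}{xy}$ are generated by $\SL(2,\ZZ)$, the torus and one map of order $5$. We give a short self-contained proof. It consists of one induction on the bidegree in $\p^1\times\p^1$, based on an inequality for the base-points that lie on opposite sides of the toric boundary.
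\end{abstract}

\maketitle

\section{Introduction}

\subsection{The group $\Symp$}
Let $\Symp$ be the group of birational maps $f\colon\C^2\dashrightarrow\C^2$ such that $f^*\omega_0=\omega_0$, where
$$\omega_0=\frac{dx\wedge dy}{xy}=d\log x\wedge d\log y.$$
The second expression shows that $\Symp$ contains the torus $(\C^*)^2$, acting by scaling the coordinates, and the map
$$P\colon(x,y)\dashrightarrow\Big(y,\frac{1+y}{x}\Big),$$
which has order $5$. A matrix $\left(\begin{smallmatrix}i&j\\k&l\end{smallmatrix}\right)\in\GL(2,\ZZ)$ gives the monomial map $(x^iy^j,x^ky^l)$, which multiplies $\omega_0$ by $il-jk$. So $\Symp$ also contains $\SL(2,\ZZ)$.

\subsection{The result}
We give a new proof of the following statement, conjectured by A.~Usnich \cite{Us} and established by J.~Blanc \cite[Theorem 1]{Bl}.

\begin{theo}\label{Thm:Gen}
Every element of $\Symp$ is a product of elements of $\SL(2,\ZZ)$, elements of $(\C^*)^2$ and powers of $P$.
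\end{theo}

Blanc works on $\p^2$, where the poles of $\omega_0$ form a triangle. He starts from the reduction used for the Noether--Castelnuovo theorem and obtains a product of quadratic maps, along which the triangle may turn into a conic and a line, or into a nodal cubic. Further inductions remove these curves and the infinitely near base-points, and the remaining quadratic maps are classified. Hacking and Keating \cite[Proposition 3.27]{HK} prove a version of the theorem for toric models of log Calabi--Yau surfaces; see also Lutz \cite[Theorem 5.5]{Lu}. They run the Sarkisov program and modify the steps that would leave the toric setting. Corti and Kaloghiros \cite{CK} obtain a volume preserving Sarkisov program in all dimensions, whose intermediate pairs need not be toric.

These arguments adapt a factorisation that is valid for all birational maps. Here we use $\omega_0$ from the start to select each factor. On $\p^1\times\p^1$ the poles of $\omega_0$ form a square. We show that an element of $\Symp$ which is not an automorphism has two base-points of large total multiplicity on \emph{opposite} sides of this square (Proposition~\ref{Prop:Ineq}). Such a pair determines a map $(x,g(x)y)$ or $(g(y)x,y)$ that lowers the bidegree (Lemma~\ref{Lemm:Red}). The surface and the square never change, and infinitely near points require no case distinction. We use neither the Noether--Castelnuovo theorem nor the Sarkisov program, only the elementary properties of blow-ups listed in Section~\ref{Sec:Rem}.

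Proposition~\ref{Prop:Ineq} is a variant of the classical Noether--Fano inequality (see \cite{Is}). The point which appears to be new is to give each side of the square its own weight. The maps $(x,g(x)y)$ are products of classical elementary transformations of a ruled surface, viewed as cluster mutations in \cite[\S 3]{GHK}. Lemma~\ref{Lemm:Elem}, and the idea of following the poles of $\omega_0$ on a resolution, are due to Usnich \cite{Us}. The article \cite{Bl} also gives a presentation of the subgroup $\langle\SL(2,\ZZ),P\rangle$; that separate result is not treated here.

\section{Reminders on birational maps of $\p^1\times\p^1$}\label{Sec:Rem}

Let $S=\p^1\times\p^1$, with coordinates $x,y$. The left, right, bottom and top \emph{sides} are the curves
$$L=\{x=0\},\quad R=\{x=\infty\},\quad B=\{y=0\},\quad T=\{y=\infty\}.$$
Their sum $D$ satisfies $\div(\omega_0)=-D$. A curve has bidegree $(a,b)$ if its equation has degree $a$ in $x$ and $b$ in $y$. Its intersection number is then $a$ with each of $B,T$, and $b$ with each of $L,R$. Two divisors are linearly equivalent if and only if they have the same bidegree. The bidegree of $D$ is $(2,2)$.

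Let $f=(u,v)$ be a birational map of $S$. Write $u=U_1/U_0$ and $v=V_1/V_0$ in lowest terms, with bihomogeneous polynomials. The four products $U_iV_j$ span a linear system $\Lambda_f$ without fixed component, the pull-back by $f$ of the curves of bidegree $(1,1)$. The \emph{bidegree of $f$} is that of $\Lambda_f$, namely
$$(a,b)=(\deg_xu+\deg_xv,\ \deg_yu+\deg_yv).$$
Since $f$ is dominant, $a,b\ge1$. If $(a,b)=(1,1)$, one of $u,v$ is a M\"obius function of $x$ and the other is a M\"obius function of $y$, so $f$ is an automorphism of $S$.

For $p\in S$, let $m(p)$ be the least multiplicity at $p$ of a member of $\Lambda_f$. It is positive exactly at the base-points of $\Lambda_f$ in $S$, which are finite in number.

Let $\eta\colon W\to S$ be the blow-up of all base-points $q_1,\dots,q_n$ of $\Lambda_f$, including the infinitely near ones, so that $\epsilon=f\eta\colon W\to S$ is a birational morphism. Let $m_i$ be the multiplicity of $\Lambda_f$ at $q_i$, and let $E_i$ be the total transform on $W$ of the exceptional curve of $q_i$. It is an effective divisor, which $\eta$ contracts to the point of $S$ under $q_i$. If $C$ has bidegree $(a,b)$ and $H$ has bidegree $(1,1)$, the usual formulas for blow-ups \cite[Chapter II]{Be} give
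\begin{align}
\epsilon^*H&\sim\eta^*C-\textstyle\sum m_iE_i,\label{Eq:System}\\
\div(\eta^*\omega_0)&=-\eta^*D+\textstyle\sum E_i.\label{Eq:Form}
\end{align}
Finally, multiplicities do not increase under strict transform, so
\begin{equation}\label{Eq:Mult}
m_i\le m(p)\quad\text{if $q_i$ lies over $p\in S$.}
\end{equation}

\section{Base-points on opposite sides of the square}

For a side $N$, we put $\mu_N=\max\{m(p)\mid p\in N\}$. The maximum is taken over ordinary points of $N$, the two corners included.

\begin{prop}\label{Prop:Ineq}
If $f\in\Symp$ has bidegree $(a,b)\ne(1,1)$, then
$$\mu_L+\mu_R>a\qquad\text{or}\qquad\mu_B+\mu_T>b.$$
\end{prop}

\begin{proof}
Suppose for contradiction that $\mu_L+\mu_R\le a$ and $\mu_B+\mu_T\le b$. Since $f\in\Symp$, the form $\omega=\eta^*\omega_0$ is also equal to $\epsilon^*\omega_0$. This gives:
\begin{itemize}
\item[$(\star)$] Let $\Gamma\subset W$ be an irreducible curve not contracted by $\epsilon$. The order of $\omega$ along $\Gamma$ is $-1$ if $\epsilon(\Gamma)$ is a side, and is $0$ otherwise.
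\end{itemize}

We first show that $\mu_N\ge1$ for all four sides. Let $N$ be a side with $\mu_N=0$. Its strict transform $\tilde N\subset W$ is a pole of $\omega$, so by $(\star)$ the morphism $\epsilon$ contracts $\tilde N$ or maps it birationally onto a side. As $\tilde N$ is disjoint from the $E_i$, formula \eqref{Eq:System} gives
$$C\cdot N=\epsilon^*H\cdot\tilde N=H\cdot\epsilon_*\tilde N\le1.$$
Hence $a\ge2$ implies $\mu_B,\mu_T\ge1$, and then $b\ge\mu_B+\mu_T\ge2$. In the same way, $b\ge2$ implies $\mu_L,\mu_R\ge1$, and then $a\ge2$. At least one of $a,b$ is $\ge2$, so all these conclusions hold.

Now consider the divisors
$$\Theta=\mu_LL+(a-\mu_L)R+\mu_BB+(b-\mu_B)T,\qquad Z=\eta^*\Theta-\sum m_iE_i.$$
The bidegree of $\Theta$ is $(a,b)$, so $Z\sim\epsilon^*H$ by \eqref{Eq:System}. By our assumption, each side $N$ appears in $\Theta$ with coefficient at least $\mu_N\ge1$.

Take any $p\in S$ and put $\nu=\max\{1,m(p)\}$. Let $\Omega$ be the open neighbourhood of $p$ obtained by removing from $S$ the sides that do not contain $p$ and the base-points other than $p$. On $\Omega$ we have $\Theta\ge\nu D$. By \eqref{Eq:Mult} and \eqref{Eq:Form}, it follows that
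$$Z\ \ge\ \nu\Big(\eta^*D-\sum E_i\Big)\ =\ -\nu\,\div(\omega)\qquad\text{on }\eta^{-1}(\Omega).$$
The open sets $\eta^{-1}(\Omega)$ cover $W$. So by $(\star)$, each curve $\Gamma$ not contracted by $\epsilon$ has coefficient $\ge0$ in $Z$, and has coefficient $\ge1$ if $\epsilon(\Gamma)$ is a side. This says that $\epsilon_*Z-D$ is effective. But $\epsilon_*Z\sim H$, so $\epsilon_*Z-D$ has bidegree $(-1,-1)$, a contradiction.
\end{proof}

\section{Elementary maps and the proof of Theorem~\ref{Thm:Gen}}

Let $G\subset\Symp$ be the subgroup generated by $\SL(2,\ZZ)$, $(\C^*)^2$ and $P$. We will use the element $I\colon(x,y)\mapsto(1/y,x)$ of $\SL(2,\ZZ)$, and the \emph{elementary maps}
$$\sigma_g\colon(x,y)\dashrightarrow(x,g(x)y),\qquad g\in\C(x)^*.$$

\begin{lemm}\label{Lemm:Elem}
Every $\sigma_g$ belongs to $G$.
\end{lemm}

\begin{proof}
As $\sigma_{gh}=\sigma_g\sigma_h$, it is enough to treat $g=c$, $g=x$ and $g=1+cx$, where $c\in\C^*$. We have $\sigma_c\in(\C^*)^2$, $\sigma_x\in\SL(2,\ZZ)$ and $\sigma_{1+x}=P\circ I$. The map $\sigma_{1+cx}$ is conjugate to $\sigma_{1+x}$ by $(x,y)\mapsto(cx,y)$.
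\end{proof}

\begin{lemm}\label{Lemm:Red}
Let $f$ be a birational map of bidegree $(a,b)$ with $\mu_B+\mu_T>b$. Then there is $g\in\C(x)^*$ such that the bidegree $(a',b')$ of $f\sigma_g$ satisfies $a'<a$ and $b'\le b$.
\end{lemm}

\begin{proof}
Choose $s,t\in\p^1$ such that $\Lambda_f$ has multiplicity $\mu_B$ at $(s,0)$ and $\mu_T$ at $(t,\infty)$. Let $\ell_s,\ell_t$ be linear forms on the first factor $\p^1$ that vanish at $s,t$ respectively. Write the equation of any member of $\Lambda_f$ as $\sum_{k=0}^bF_k\,y^k$, where the $F_k$ are forms of degree $a$ on the first factor. The two multiplicities give
$$\ell_s^{\,\mu_B-k}\mid F_k\qquad\text{and}\qquad\ell_t^{\,\mu_T-(b-k)}\mid F_k,$$
a condition being empty when its exponent is $\le0$. The sum of the two exponents is positive. If $s=t$, then $\ell_s$ would divide every $F_k$, and $\Lambda_f$ would have a fixed component. So $s\ne t$.

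Put $g=\ell_s/\ell_t$. Substituting $gy$ for $y$ and multiplying by $\ell_t^{\,b}$, we see that $\Lambda_{f\sigma_g}$ is obtained by removing the common factor from the polynomials
$$\sum_{k=0}^bF_k\,\ell_s^{\,k}\,\ell_t^{\,b-k}\,y^k.$$
These have bidegree $(a+b,b)$, and all are divisible by $\ell_s^{\,\mu_B}\ell_t^{\,\mu_T}$. Therefore $b'\le b$ and $a'\le a+b-\mu_B-\mu_T<a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Gen}]
Let $f\in\Symp$ have bidegree $(a,b)$. We show that $f\in G$ by induction on $a+b$.

If $(a,b)=(1,1)$, then $f$ is $(\alpha(x),\beta(y))$ or $(\alpha(y),\beta(x))$, for M\"obius functions $\alpha,\beta$. As $f$ preserves $D=-\div(\omega_0)$, both $\alpha$ and $\beta$ preserve $\{0,\infty\}$, so each has the form $z\mapsto cz^{\pm1}$. Thus $f$ is a monomial map composed with an element of the torus. The matrix of this monomial map has determinant $1$ because $f^*\omega_0=\omega_0$. Hence $f\in G$.

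Otherwise, one of the two inequalities of Proposition~\ref{Prop:Ineq} holds. The map $I$ is an automorphism of $S$ that exchanges the pairs $\{L,R\}$ and $\{B,T\}$. Replacing $f$ by $fI$ therefore exchanges $a$ with $b$, and exchanges the two inequalities. So we may assume that $\mu_B+\mu_T>b$. Lemmas~\ref{Lemm:Elem} and~\ref{Lemm:Red} give $\sigma_g\in G$ such that $f\sigma_g\in\Symp$ has a smaller value of $a+b$. By induction $f\sigma_g\in G$, and so $f\in G$.
\end{proof}

\begin{rema}
The proof is an algorithm. It ends after at most $a+b-2$ elementary maps, and each of them is found from multiplicities at ordinary points of $D$. It applies without change over any algebraically closed field of characteristic different from $2$.
\end{rema}

\end{document}
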